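# Underdamped stochastic heat engine at maximum efficiency in a trap of finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize a harmonic Brownian heat engine whose trap frequency cannot exceed $\Omega$, using the full inertial dynamics. We determine the exact leading correction, of order $\gamma/\Omega$, to the maximum efficiency at fixed power and to the maximum power. The bound holds for all protocols, cycle times and numbers of bath switches, and we construct cycles that attain it asymptotically. Its coefficient is set by the minimal cost of a single switch between the baths. We obtain it in closed form at maximum power for equal damping and $T_c/T_h\ge0.172$, and along the whole power–efficiency curve for small temperature differences. In these cases the optimal entropy swing is the universal value $1.278\,k_B$, which fixes the cycle time.

---

An engine that works between temperatures $T_c<T_h$ and delivers finite power falls short of the Carnot efficiency $\eta_C=1-T_c/T_h$. For endoreversible engines with linear heat transfer, the efficiency at maximum power is $\eta_{CA}=1-\sqrt{T_c/T_h}$ [1], and the best efficiency at every lower power is also known [2]. Dechant, Kiesel and Lutz derived this power–efficiency curve for a weakly damped Brownian oscillator [3]. Their result complements the overdamped theory of Schmiedl and Seifert [4]. It has since been extended to fluctuations [5] and to general temperature profiles [6]. These derivations treat the trap frequency as infinitely large compared with the damping rate $\gamma$. The kinetic temperature can then jump at no cost, and the cycle time is left undetermined.

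Less is known at finite frequency. Linear response was treated in Ref. [7], and finite-time adiabatic strokes were constructed in Ref. [8]. The closest works are those of Chen and Quan [9] and of Chatterjee, Holubec and Marathe [10]. The former optimize the power with bounded stiffness for an approximate equation of motion with instantaneous connecting strokes, and leave the efficiency at given power open. The latter optimize the full dynamics numerically. Bounded stiffness has also been studied for state-to-state control [11] and for cooling [12]. To our knowledge, the leading deviation of the globally optimal engine from the curve of Ref. [3] has not been determined.

In this paper we find that deviation. We reduce the optimization over all cycles to the cost of one switch, a control problem with no small parameter, and prove that the reduction is exact at order $\gamma/\Omega$. We then bound the switching cost explicitly and identify cases in which the bounds coincide. The proofs are completed in the Supplemental Material.

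*Brownian heat engine.* With $m=k_B=1$, the particle obeys

$$
\dot x=v,\qquad \dot v=-\gamma_i v-\omega^2x+\sqrt{2\gamma_iT_i}\,\xi, \tag{1}
$$

where $\xi$ is unit Gaussian white noise. As in Ref. [3], it is coupled at every instant to one of two baths, $i(t)\in\{h,c\}$.

A *cycle* consists of a piecewise constant schedule $i(t)$, a piecewise continuous frequency $0\le\omega(t)\le\Omega$, and second moments $\sigma_x,\sigma_{xv},\sigma_v$, all with a common period $\tau$. The period and the number of switches are arbitrary. The heat taken from bath $i$, the power and the efficiency are

$$
Q_i=\gamma_i\int_{i(t)=i}(T_i-\sigma_v)\,dt,\qquad P=\frac{Q_h+Q_c}{\tau},\qquad \eta=\frac{Q_h+Q_c}{Q_h}. \tag{2}
$$

All asymptotic statements refer to $\Omega\to\infty$ at fixed bath parameters and fixed operating point.

We describe the state by the phase-space area $J=(\sigma_x\sigma_v-\sigma_{xv}^2)^{1/2}$, the local kinetic temperature $\theta=J^2/\sigma_x$ and the breathing velocity $p=\sigma_{xv}/\sqrt{\sigma_x}$. Then $\sigma_v=\theta+p^2$, and $\ln J$ is the entropy up to a constant. With $j=\Omega J$ and $u=\omega^2/\Omega^2\in[0,1]$, the moment equations of (1) take the exact form

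$$
\dot\theta=2\gamma_i(T_i-\theta)-\frac{2\Omega\,\theta^{3/2}p}{j},\qquad
\dot p=\Omega\,\frac{\theta^2-uj^2}{j\sqrt\theta}-\gamma_ip,\qquad
\frac{\dot j}{j}=\gamma_i\Big(\frac{T_i}{\theta}-1\Big). \tag{3}
$$

Let $\alpha=T_c/T_h$ and $\Gamma=\gamma_h\gamma_c/(\sqrt{\gamma_h}+\sqrt{\gamma_c})^2$. In the limit of Ref. [3], the maximum power is $P^*=\Gamma T_h\eta_{CA}^2$. The maximum efficiency $\tilde\eta$ at power $P_0\in(0,P^*]$ is the larger root of

$$
P_0=\Gamma T_h\,\frac{\tilde\eta\,(\eta_C-\tilde\eta)}{1-\tilde\eta}. \tag{4}
$$

We label this operating point by $r=1-\tilde\eta\in(\alpha,\sqrt\alpha\,]$ and define

$$
w=\frac{r^2}{\alpha},\qquad a_h=w\gamma_h,\qquad a_c=\gamma_c,\qquad
\theta_h=T_h\frac{\sqrt{\gamma_h}+\sqrt{\gamma_c}\,\alpha/r}{\sqrt{\gamma_h}+\sqrt{\gamma_c}},\qquad \theta_c=r\theta_h. \tag{5}
$$

Maximum power corresponds to $w=1$. At $\theta=\theta_i$ the entropy changes at the rate $\nu_i=\gamma_i(T_i/\theta_i-1)$, with $\nu_h>0>\nu_c$. Setting $1/\nu=1/\nu_h-1/\nu_c$, we find the ideal heat intake per unit time,

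$$
q=\nu\theta_h=\Gamma T_h(1-\alpha/r)=P_0/\tilde\eta. \tag{6}
$$

Three relations follow directly from (5). Let $w_h=w$ and $w_c=1$, so that $a_i=w_i\gamma_i$. Then $\lambda=w_i\theta_i^2/T_i$ is the same for both baths. So is $g=a_i(T_i-\theta_i)^2/T_i$, and $g=P_0-(1-w)q$. Completing the square gives

$$
w_i\gamma_i(T_i-\sigma_v)-\lambda\frac{\dot j}{j}=g-L,\qquad
L=a_i\Big[\frac{(\theta-\theta_i)^2}{\theta}+p^2\Big]. \tag{7}
$$

Denoting a cycle average by an overbar, every cycle therefore satisfies

$$
P-P_0-(1-w)\Big(\frac{Q_h}{\tau}-q\Big)=-\overline L. \tag{8}
$$

This elementary identity is in the spirit of the entropic bounds of Ref. [13]. It reduces the optimization to minimizing the nonnegative loss $\overline L$.

*Optimal protocols.* Equations (3) have exact isothermal solutions,

$$
\theta=\theta_i,\qquad J\propto e^{\nu_it},\qquad p=\frac{\nu_iJ}{\sqrt{\theta_i}},\qquad
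\omega^2=\frac{\theta_i^2}{J^2}-\nu_i(\nu_i+\gamma_i). \tag{9}
$$

These are the exponential strokes of Ref. [3] with a small frequency shift. For bounded $j$ they have $L=O(\Omega^{-2})$. To leading order, the frequency bound restricts the hot stroke to $j\ge\theta_h$.

The dominant loss arises when the engine changes isotherm, which takes a time of order $1/\Omega$. We introduce the fast time $t'=\Omega t$ and the scaled width $s=\Omega\sqrt{\sigma_x}=j/\sqrt\theta$. Dropping $\gamma_i$ from (3) freezes $j$ and leaves

$$
s'=p,\qquad s''=\frac{j^2}{s^3}-us. \tag{10}
$$

This is the Ermakov equation familiar from frictionless control of oscillators [14]. We call its solutions *frozen paths*. For $j>\theta_h$ we define the switching cost

$$
\Phi(j)=\inf\int L\,dt'. \tag{11}
$$

The infimum runs over frozen paths from $z_h$ to $z_c$, where $z_i=(\theta_i,0)$ in the $(\theta,p)$ plane. Their duration, their bath schedule and their control $u\in[0,1]$ are free.

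The cost is finite, because a quarter oscillation at $u=\theta_h\theta_c/j^2$ connects the two points. By time reversal, the switch from $z_c$ to $z_h$ has the same cost.

A cycle with switches at $j_1$ and $j_2$ lasts $\ln(j_2/j_1)/\nu$ and loses $[\Phi(j_1)+\Phi(j_2)]/\Omega$. This suggests the rate

$$
\beta=\inf_{\theta_h<j_1<j_2}\frac{\Phi(j_1)+\Phi(j_2)}{\theta_h\ln(j_2/j_1)}. \tag{12}
$$

Our first main result is that no cycle of any kind does better:

$$
\boxed{\;\lim_{\Omega\to\infty}\ \Omega\inf_{\text{cycles}}\overline L=q\beta.\;} \tag{13}
$$

For $P_0<P^*$, Eq. (13) also holds with the infimum restricted to cycles of power exactly $P_0$. Attainability is proved in Supplement A and the lower bound in Supplement B.

To evaluate $\beta$, we use the inequality that yields the surface tension of a diffuse interface [15]. Along a frozen path,

$$
L\ge 2a_i\frac{|\theta-\theta_i|\,|p|}{\sqrt\theta}=j\,a_i\frac{|\theta-\theta_i|}{\theta^2}\,|\theta'|. \tag{14}
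$$

We minimize over $i$ at each $\theta$ and integrate from $\theta_c$ to $\theta_h$. This gives $\Phi(j)\ge j\varphi_0$, where

$$
\varphi_0=a_h\ln\frac{\theta_m}{\theta_h}+a_c\ln\frac{\theta_m}{\theta_c}>0,\qquad
\theta_m=\frac{a_h\theta_h+a_c\theta_c}{a_h+a_c}. \tag{15}
$$

A cost proportional to $j$ turns (12) into the minimization of $(1+e^S)/S$ over the entropy swing $S=\ln(j_2/j_1)$. The minimum equals $e^{S_*}$, where $(S_*-1)e^{S_*}=1$. In terms of the Lambert function $W$,

$$
S_*=1+W(1/e)\approx1.278,\qquad e^{S_*}\approx3.591. \tag{16}
$$

Equality holds in (14) when $|p|=|\theta-\theta_i|/\sqrt\theta$. The velocity $p$ stays continuous if the bath is changed at $\theta_0=(\theta_h+\theta_c)/2$. Placing this change at $t=0$, we obtain on each side of it

$$
\frac1{\theta(t)}=\frac1{\theta_i}+\Big(\frac1{\theta_0}-\frac1{\theta_i}\Big)e^{-2\theta_i|t|/J},\qquad
\omega^2(t)=\frac{2\theta(t)^2-\theta_i^2}{J^2}. \tag{17}
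$$

Supplement C shows that this switch is admissible for $r\ge\sqrt2-1$ and that it costs $j\varphi_1$, with

$$
\varphi_1=a_h\ln\frac{1+r}{2}+a_c\ln\frac{1+r}{2r}+(a_h-a_c)\frac{1-r}{1+r}. \tag{18}
$$

Consequently,

$$
e^{S_*}\varphi_0\le\beta\le e^{S_*}\varphi_1. \tag{19}
$$

The lower bound holds for all parameters, and the upper bound for $r\ge\sqrt2-1$. The two coincide when $a_h=a_c$. Supplement C also shows that $\beta/(e^{S_*}\varphi_0)\to1$ as $T_c/T_h\to1$, for every power and every damping ratio.

*Maximum efficiency at fixed power.* Let $\tilde\eta_\Omega(P_0)$ be the supremum of $\eta$ over cycles of power $P_0$, and let $P^*_\Omega$ be the supremum of the power. For $P=P_0<P^*$, Eq. (8) gives $\eta=\tilde\eta/[1+\overline L/((1-w)q)]$. For $w=1$ it gives $P=P^*-\overline L$. Inserting (13), we obtain our second main result,

$$
\boxed{\;\tilde\eta_\Omega(P_0)=\tilde\eta\Big[1-\frac{\beta}{(1-w)\,\Omega}\Big]+o(\Omega^{-1}),\qquad
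P^*_\Omega=P^*\Big[1-\frac{\beta}{\eta_{CA}\,\Omega}\Big]+o(\Omega^{-1}).\;} \tag{20}
$$

The first formula holds for every $0<P_0<P^*$. In the second, $\beta$ is evaluated at $r=\sqrt\alpha$.

For equal damping, $\gamma_h=\gamma_c=\gamma$, maximum power has $a_h=a_c$. Whenever $T_c/T_h\ge(\sqrt2-1)^2$, we therefore have the closed form

$$
\frac{P^*_\Omega}{P^*}=1-\frac{e^{S_*}}{1-\sqrt\alpha}\,\ln\!\Big[\frac{(1+\sqrt\alpha)^2}{4\sqrt\alpha}\Big]\,\frac{\gamma}{\Omega}+o(\Omega^{-1}). \tag{21}
$$

This value is approached by cycles of period

$$
\tau_*=\frac{2S_*}{\gamma}\,\frac{1+\sqrt\alpha}{1-\sqrt\alpha}. \tag{22}
$$

Their hot stroke lowers the frequency from $\Omega$ to $e^{-S_*}\Omega\approx0.278\,\Omega$. Their cold stroke raises it from $\sqrt\alpha\,e^{-S_*}\Omega$ to $\sqrt\alpha\,\Omega$. The two strokes are joined by the switches (17).

For small temperature differences, put $y=P_0/P^*$. Then

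$$
\tilde\eta\simeq\frac{\eta_C}{2}\big(1+\sqrt{1-y}\big),\qquad 1-w\simeq\eta_C\sqrt{1-y},\qquad \varphi_0\simeq\frac{\gamma_h\gamma_c}{\gamma_h+\gamma_c}\frac{\tilde\eta^2}{2}.
$$

To leading order in $\eta_C$, the coefficient in (20) is thus explicit along the whole curve:

$$
\lim_{\Omega\to\infty}\Omega\,(\tilde\eta-\tilde\eta_\Omega)\simeq
\frac{e^{S_*}}{16}\,\frac{\gamma_h\gamma_c}{\gamma_h+\gamma_c}\,\eta_C^2\,\frac{(1+\sqrt{1-y})^3}{\sqrt{1-y}}. \tag{23}
$$

*Discussion.* The loss is linear in $\gamma/\Omega$, although the isotherms lose only at second order. One might try to dilute the switching cost by switching rarely. This fails because the phase-space area grows exponentially during the hot stroke, and the cost of the next switch grows with it. The balance between the two effects selects $S_*$ and removes the freedom in the cycle time found in Ref. [3].

Equation (17) also resolves the frequency jumps of Ref. [3]. On going from hot to cold, the stiffness first dips. It then jumps *upward* by $(\theta_h^2-\theta_c^2)/J^2$ when the bath changes, and finally relaxes down to its cold value. The true discontinuity has the same size as the idealized one and the opposite sign.

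The coefficient of the efficiency loss stays bounded away from zero as $P_0\to0$. Indeed, $\tilde\eta/(1-w)\to1$ in that limit, while $\beta\ge e^{S_*}\varphi_0$. Here the limit $\Omega\to\infty$ is taken first.

For general parameters we have not solved (11) in closed form, and the explicit information is the bracket (19). It can be narrow. For $T_h/T_c=2$, equal damping and $P_0=0.8P^*$, an example used in Ref. [3], we have $\tilde\eta\approx0.395$. The coefficient of $\gamma/\Omega$ in $\tilde\eta-\tilde\eta_\Omega$ then lies between $0.287$ and $0.294$. We give no rate for the remainders in (20), and we treat neither anharmonic traps nor intervals without any bath.

*Experimental considerations.* Levitated nanoparticles offer weak damping and fast control of the stiffness [11,16]. For $T_h/T_c=2$ and equal damping, Eqs. (21) and (22) give a relative power loss of $0.366\,\gamma/\Omega$ and a period of $14.9/\gamma$. The isotherms span a frequency ratio of $5.1$. For $T_h/T_c=4$, the loss is $0.846\,\gamma/\Omega$ and the period is $7.67/\gamma$. Neither case needs an inverted potential or an impulsive force, but the stiffness must be shaped on the time scale of one oscillation.

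*Conclusions.* We have found the exact first correction to the power–efficiency curve of the underdamped harmonic engine at finite trap frequency. It is determined by the cost of switching between the baths. Minimizing this cost also fixes two features that the weak-damping limit leaves open: the cycle time and the shape of the connecting strokes.

---

## Supplemental Material

We fix units so that $\gamma_i$ and $T_i$ are numbers of order one. The letter $C$ denotes positive constants independent of $\Omega$ and of the cycle.

### A. Construction of cycles

We first record three properties of the dynamics.

**Scaling.** The map $(s,t',j)\mapsto\mu(s,t',j)$ leaves $\theta$ and $p$ unchanged. It turns a frozen path with $0\le u\le\mu^2$ into one with $0\le u\le1$, and multiplies both $j$ and the cost by $\mu$.

**Comparison.** In fast time, the moments $(\Omega^2\sigma_x,\Omega\sigma_{xv},\sigma_v)$ obey linear equations with bounded coefficients. The bath terms are $O(1/\Omega)$. Consider a true path and a frozen path with the same controls, over a bounded fast time, that share an endpoint in a compact subset of $\{\theta>0,\ j>0\}$. By Grönwall's inequality, their moments are bounded and differ by $O(1/\Omega)$. Since $j$ stays bounded below, $\theta$ stays in a compact subset of $(0,\infty)$. Hence $\theta$, $p$ and the cost also differ by $O(1/\Omega)$.

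**Docking.** Let $j$ lie in a compact subset of $(0,\infty)$. Suppose that the state is within a small distance $\delta$ of $z_i$, and let $|\hat\theta-\theta_i|\le\delta$. Couple to bath $i$ and prescribe $\theta(t')$ on $[0,1]$ as the cubic that has the given initial value and slope and ends at $\hat\theta$ with zero slope. The third equation of (3) then determines $j$, and the other two give

$$
p=\frac{j\,[2\gamma_i(T_i-\theta)/\Omega-\theta']}{2\theta^{3/2}},\qquad
u=\frac{\theta^2-j\sqrt\theta\,(p'+\gamma_ip/\Omega)}{j^2}.
$$

The path ends exactly on the isotherm (9) of temperature $\hat\theta$, and it depends continuously on the data. It satisfies

$$
u=\frac{\theta_i^2}{j^2}+O(\delta+\Omega^{-1}),\qquad \int L\,dt'=O\big((\delta+\Omega^{-1})^2\big). \tag{S1}
$$

The same construction applies to frozen paths, without the $\Omega^{-1}$ terms. By time reversal, it also leads a frozen path from $z_i$ to any nearby point.

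**The cycle.** Fix $\theta_h<j_1<j_2$ and $\epsilon>0$. Choose a frozen path from $z_h$ to $z_c$ at $j_2$ and one from $z_c$ to $z_h$ at $j_1$, each within $\epsilon$ of the minimal cost. Let $|\hat r-r|\le\Omega^{-2/3}$, with $\hat r=r$ if $P_0=P^*$. Hats denote quantities evaluated at $\hat r$, while $L$ remains defined with $r$.

Start on the isotherm $\hat\theta_h$ at $j=j_2$ and proceed as follows.

1. Apply the controls of the first frozen path, then dock on the isotherm $\hat\theta_c$.
2. Follow that isotherm until $j=j_1$.
3. Apply the controls of the second frozen path, then dock on the isotherm $\hat\theta_h$.
4. Follow that isotherm until $j=j_2$.

On an isotherm the state is determined by $j$, so the cycle closes exactly. By comparison, each docking starts within $O(\Omega^{-2/3})$ of its target. During the dockings and isotherms, $u=\theta_i^2/j^2+o(1)$ lies in $(0,1)$, because $j_1>\theta_h$. The cycle is therefore admissible for large $\Omega$.

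It is also attracting. One period maps the covariance matrix $\Sigma$ to $M\Sigma M^{\mathsf T}+N$ with $N$ positive definite. A positive definite fixed point forces the spectral radius of $M$ to be less than one.

On the isotherms $L=O(\Omega^{-4/3})$, and $\tau\to\ln(j_2/j_1)/\nu$. Thus

$$
\limsup_{\Omega\to\infty}\Omega\overline L\le\nu\,\frac{\Phi(j_1)+\Phi(j_2)+2\epsilon}{\ln(j_2/j_1)}, \tag{S2}
$$

uniformly in $\hat r$. Optimizing over $j_1$, $j_2$ and $\epsilon$, and using $q=\nu\theta_h$, gives the upper bound in (13).

It remains to tune the power. The switches take a time $O(1/\Omega)$ and exchange heat $O(1/\Omega)$. The isotherms take in heat $\hat\theta_h\ln(j_2/j_1)$ and release $\hat\theta_c\ln(j_2/j_1)$, up to $O(1/\Omega)$. Hence

$$
P=\Gamma T_h(1-\hat r)(1-\alpha/\hat r)+O(1/\Omega).
$$

For $r<\sqrt\alpha$, the leading term has positive derivative at $\hat r=r$. So $P-P_0$ has opposite signs at $\hat r=r\pm\Omega^{-2/3}$. Since $P$ is continuous in $\hat r$, some intermediate value gives $P=P_0$ exactly.

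### B. Lower bound for arbitrary cycles

It suffices to consider sequences of cycles with $\overline L\le C/\Omega$. Put $\ell=\sqrt L+L$, so that $\overline\ell=O(\Omega^{-1/2})$. The definition of $L$ implies

$$
|p|\le C\ell,\qquad \min(1,|\theta-\theta_i|)\le C\ell,\qquad
\Big|\frac{\dot j}{j}-\nu_i\Big|\le C\ell. \tag{S3}
$$

For the last estimate, the left side equals $\gamma_iT_i|\theta-\theta_i|/(\theta\theta_i)$. This is at most $C\sqrt L$ for $\theta\ge\theta_i/2$, and at most $CL$ otherwise.

Fix $\mu>1$. Constants may depend on $\mu$.

**Step 1: the cycle spends a fraction $1-o(1)$ of its time in the window $\theta_h/\mu<j<\Omega$.**

*Upper end.* Choose a smooth function $\psi(\theta)$ with compact support in $(0,\infty)$ such that

$$
\psi(\theta_i)=0,\qquad 2\gamma_i(T_i-\theta_i)\,\psi'(\theta_i)=1\qquad(i=h,c).
$$

Let $\zeta\in[0,1]$ be a fixed smooth function of $\ln(j/\Omega)$ that equals $0$ for $j\le\Omega/2$ and $1$ for $j\ge\Omega$. By (3),

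$$
\frac{d(\zeta\psi)}{dt}=\zeta\psi'\Big[2\gamma_i(T_i-\theta)-\frac{2\Omega\theta^{3/2}p}{j}\Big]+\psi\,\frac{d\zeta}{d\ln j}\,\frac{\dot j}{j}=\zeta+O(\ell).
$$

The last equality uses (S3), the bound $\Omega/j\le2$ on the support of $\zeta$, and $\psi=O(\ell)$. Averaging over the cycle gives $\overline\zeta=O(\Omega^{-1/2})$.

*Lower end.* Now let $\zeta(j)\in[0,1]$ be smooth, equal to $1$ for $j\le\theta_h/\mu$ and to $0$ for $j\ge\theta_h/\sqrt\mu$. Let $\psi\ge0$ be smooth, with compact support in $\theta>\theta_h/\sqrt\mu$ and with $\psi(\theta_h)=1$. By (3),

$$
\frac{d}{dt}\frac{\zeta\psi\,jp}{\Omega}=\zeta\psi\,\frac{\theta^2-uj^2}{\sqrt\theta}+O\big(p^2+|p|/\Omega\big).
$$

Because $u\le1$, the first term on the right is always nonnegative. In the hot bath it is at least $\zeta\,[\theta_h^{3/2}(1-1/\mu)-C\ell]$. Averaging gives $\overline{\zeta\mathbf 1_h}=O(\Omega^{-1/2})$, where $\mathbf 1_i$ indicates contact with bath $i$.

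The quantity $\zeta(j)\dot j/j$ is a total derivative. By (S3), therefore,

$$
|\nu_c|\,\overline{\zeta\mathbf 1_c}=\nu_h\,\overline{\zeta\mathbf 1_h}+O(\Omega^{-1/2}).
$$

Hence $\overline\zeta=O(\Omega^{-1/2})$, which completes Step 1.

**Step 2: decomposition into switches.** Fix a small $\delta<(\theta_h-\theta_c)/3$, and draw closed discs of radius $\delta$ around $z_h$ and $z_c$. Outside the disc of the bath currently coupled, $L\ge\delta^2/C$. The state is therefore outside that disc only for a time fraction $O(1/(\delta^2\Omega))$.

By (S3) and the periodicity of $j$, each bath is used for a time fraction bounded away from zero. Both discs are thus visited when $\Omega$ is large.

Let $k(t)\in\{h,c\}$ label the disc visited most recently. It equals $i(t)$ except on the small time fraction just described. With (S3), this gives

$$
\overline{\Big|\frac{\dot j}{j\,\nu_k}-1\Big|}=o(1). \tag{S4}
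$$

A *switch* is the interval from the last exit from one disc to the next entry into the other. By continuity, there are finitely many per period, and they do not overlap. For the $n$th switch, let $K_n=\Omega\int L\,dt$, and let $j_n$ be the final value of $j$. Then

$$
\sum_nK_n\le\Omega\tau\overline L. \tag{S5}
$$

The duration of the switch is at most $CK_n/(\delta^2\Omega)$. By (S3), the same bound holds for the variation of $\ln j$ during it.

**Step 3: two bounds on the cost of a switch.** The first is

$$
K_n\ge\min(b_0j_n,\ b_\delta\Omega), \tag{S6}
$$

with constants $b_0,b_\delta>0$, of which $b_0$ does not depend on $\delta$.

To prove it, suppose $K_n\le b_\delta\Omega$. By choosing $b_\delta$ small, we can make the variation of $\ln j$ smaller than any prescribed constant. While $\theta$ crosses the middle third of $[\theta_c,\theta_h]$, the width $s=j/\sqrt\theta$ then changes by at least $j_n/C$. In that range $L\ge|p|/C$ for either bath, and $\dot s=\Omega p$. Integrating gives $K_n\ge b_0j_n$.

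The second bound is sharp. Fix $j_{\max}$ and $K_{\max}$. If $\delta$ is small enough and $\Omega$ is then large enough, every switch with $\theta_h/\mu^2\le j_n\le j_{\max}$ and $K_n\le K_{\max}$ satisfies

$$
\Phi(\mu^3j_n)\le\mu^4K_n. \tag{S7}
$$

Such a switch lasts a bounded fast time. By comparison, the frozen path with the same controls and the same final state starts within $2\delta$ of the first disc's center and costs $K_n+o(1)$.

We extend this path by docking at both ends, so that it joins $z_h$ and $z_c$ exactly. By (S1), the added cost is $O(\delta^2)$. The added controls are positive and at most $\mu^4+O(\delta)\le\mu^6$. Scaling by $\mu^3$ therefore gives

$$
\Phi(\mu^3j_n)\le\mu^3\big[K_n+O(\delta^2)+o(1)\big].
$$

Since $\Phi\ge\theta_h\varphi_0>0$, the error terms can be absorbed into one more factor of $\mu$. This proves (S7).

**Step 4: summation.** The definition (12) implies, for all $j,\tilde j>\theta_h$,

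$$
\beta\theta_h\ln j-\Phi(j)\le\beta\theta_h\ln\tilde j+\Phi(\tilde j).
$$

There is thus a constant $b$ with $|\beta\theta_h\ln j-b|\le\Phi(j)$ for all $j>\theta_h$. Define

$$
H(j)=\chi(j)\Big[\beta\theta_h\ln\big(\mu^3\min(j,\Omega)\big)-b\Big],
$$

where $\chi\in[0,1]$ is smooth, equals $0$ for $j\le\theta_h/\mu^2$, and equals $1$ for $j\ge\theta_h/\mu$. The derivative $dH/d\ln j$ is bounded uniformly in $\Omega$. It equals $\beta\theta_h$ in the window of Step 1.

Choose $j_{\max}$, independent of $\Omega$ and $\delta$, such that $|H(j)|\le b_0j$ for $j\ge j_{\max}$. Set $K_{\max}=\max_{j\le j_{\max}}|H(j)|$, and then choose $\delta$ as in Step 3. For large $\Omega$, every switch satisfies

$$
|H(j_n)|\le\mu^4K_n. \tag{S8}
$$

There are three cases.

- For $j_n<\theta_h/\mu^2$, the left side vanishes.
- For $j_n>j_{\max}$, Eq. (S8) follows from (S6), because also $|H|\le C\ln\Omega\le b_\delta\Omega$.
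- In the remaining range, Eq. (S8) is immediate if $K_n>K_{\max}$. Otherwise it follows from $|H(j_n)|\le\Phi(\mu^3j_n)$ and (S7).

Finally, consider the periodic function $H(j(t))/\nu_{k(t)}$. At the end of each switch it jumps by $\pm H(j_n)/\nu$. Between jumps its derivative is $(dH/d\ln j)\,\dot j/(j\nu_k)$. By Step 1 and (S4), the cycle average of this derivative is $\beta\theta_h+o(1)$. The total change over a period vanishes, so (S8) and (S5) give

$$
\tau\,[\beta\theta_h-o(1)]\le\frac1\nu\sum_n|H(j_n)|\le\frac{\mu^4}{\nu}\,\Omega\tau\overline L.
$$

All error terms are independent of $\tau$ and of the number of switches. Hence $\liminf\Omega\overline L\ge q\beta/\mu^4$. Letting $\mu\downarrow1$ completes the proof of (13).

### C. Explicit switches

On a frozen path with $p=\pm(j/s-\theta_is/j)$, differentiation gives $s''=-j^2/s^3+\theta_i^2s/j^2$. Equation (10) then requires

$$
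u=\frac{2\theta^2-\theta_i^2}{j^2}. \tag{S9}
$$

The equation for $s^2=j^2/\theta$ is linear, and its solution is (17).

**Admissibility.** Use the hot bath for $\theta>\theta_0$ and the cold bath for $\theta<\theta_0$. Then $p$ is continuous, and

$$
\begin{aligned}
2\theta_0^2-\theta_h^2&\le j^2u\le\theta_h^2 &&\text{on the hot side},\\
\theta_c^2&\le j^2u\le 2\theta_0^2-\theta_c^2=\theta_h^2-\tfrac12(\theta_h-\theta_c)^2 &&\text{on the cold side}.
\end{aligned}
$$

Thus $u<1$ for every $j>\theta_h$, and $u\ge0$ exactly when $r\ge\sqrt2-1$.

The exponential tails can be cut off at distance $\delta$ from $z_i$ and replaced by dockings. These are admissible for small $\delta$ and cost $O(\delta^2)$. Since (14) is an equality along the rest of the path,

$$
\frac{\Phi(j)}{j}\le a_h\int_{\theta_0}^{\theta_h}\frac{\theta_h-\theta}{\theta^2}\,d\theta+a_c\int_{\theta_c}^{\theta_0}\frac{\theta-\theta_c}{\theta^2}\,d\theta=\varphi_1.
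$$

This proves the upper bound in (19). For $a_h=a_c$ we have $\theta_0=\theta_m$, and so $\varphi_1=\varphi_0$.

**Small temperature differences.** Let $\Delta=\theta_h-\theta_c\to0$ at fixed $\gamma_i$, $T_h$ and $j/\theta_h>1$. Use (S9), but change the bath at $\theta_m$. This path costs exactly $j\varphi_0$ and has $u=\theta_h^2/j^2+O(\Delta)$ on each side. However, $p$ jumps by $O(\Delta)$ at $\theta_m$.

In a fast-time window of length $\sqrt\Delta$ around the jump, replace $s(t')$ by the cubic with the same end values and slopes. In this window $s''=O(\sqrt\Delta)$, so $u=\theta_h^2/j^2+O(\sqrt\Delta)$ is admissible for small $\Delta$. Also $L=O(\Delta^2)$ there, so the cost changes by $O(\Delta^{5/2})$. The tails are treated as before.

Since $\varphi_0$ is of exact order $\Delta^2$, we obtain $\Phi(j)/(j\varphi_0)\to1$. Insert $j_1=(1+\epsilon)\theta_h$ and $j_2=e^{S_*}j_1$ in (12), and let first $\Delta\to0$ and then $\epsilon\to0$. Together with the lower bound in (19), this gives $\beta/(e^{S_*}\varphi_0)\to1$, and hence (23).
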